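\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\title[Parabolic Liouville theorems on lattice graphs]{Optimal parabolic Liouville theorems on lattice graphs and their application to singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that positive solutions of the Lane--Emden equation on $\Z^d$ are the only obstruction to the Liouville theory of $u_t=\Delta u+u^p$ on $\Z^d$. For every $d\ge1$ and $p>1$, the following are equivalent: there is no positive steady state; there is no positive entire solution; every nonnegative ancient solution is constant in space; all nonnegative solutions obey a universal bound that does not depend on the edge length; every sequence of nonnegative solutions is compact as the edge length tends to zero. No growth or energy condition is imposed. In particular, the theorems of Quittner and of Merle and Zaag hold on $\Z$ and $\Z^2$ for all $p>1$, and on $\Z^d$, $d\geq3$, beyond the Serrin exponent. In the whole Sobolev subcritical range, we prove that an ancient or global solution either behaves as in $\R^d$ or accumulates at a positive steady state. Finally, we study solutions on the threshold of blow-up. They are asymptotically self-similar when no steady state exists, and they accumulate at a steady state when $p$ is Sobolev supercritical.
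\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The finite difference operator
\[
\Delta_\eps v(y):=\frac1{\eps^2}\sum_{i=1}^d\bigl(v(y+\eps e_i)+v(y-\eps e_i)-2v(y)\bigr)
\]
makes the lattice graph $\eps\Z^d$ a discrete model of $\R^d$. He and Ji \cite{HJ}, following the work of Dovetta \cite{Do} on metric grids, proved that subcritical ground states of the stationary nonlinear Schr\"odinger (NLS) equation on $\eps\Z^d$ converge to their Euclidean counterparts as $\eps\to0$. Their proof rests on minimality. For arbitrary solutions, stationary or not, compactness has to come from Liouville theorems.

Throughout the paper, $p>1$ and
\[
\beta:=\frac1{p-1},\qquad \kappa:=\beta^\beta,\qquad p_S:=\frac{d+2}{d-2}\ \text{ if }d\ge3,\qquad p_S:=\infty\ \text{ if }d\le2 .
\]
In $\R^d$, Gidas and Spruck \cite{GS} showed that $-\Delta u=u^p$ has no positive solution for $p<p_S$. The same exponent governs the equation
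\begin{equation}\label{eqRd}
v_t=\Delta v+v^p,\qquad y\in\R^d,
\end{equation}
as the following two results show.

\begin{known}[Quittner \cite{Qu}]\label{thA}
If $p<p_S$, every bounded nonnegative solution of \eqref{eqRd} on $\R^d\times\R$ is zero.
\end{known}

\begin{known}[Merle and Zaag \cite{MZ}]\label{thB}
If $p<p_S$ and $v$ solves \eqref{eqRd} on $\R^d\times(-\infty,0)$ with $0\le v\le C|t|^{-\beta}$, then $v\equiv0$ or $v=\kappa(T-t)^{-\beta}$ for some $T\ge0$.
\end{known}

Liouville theorems of this kind give universal estimates for all nonnegative solutions, see Pol\'a\v cik, Quittner and Souplet \cite{PQS}. The original proofs of Theorems \ref{thA} and \ref{thB} use similarity variables and the monotonicity formula of Giga and Kohn \cite{GK}. Neither tool exists on a lattice.

On $\Z^d$, even the stationary picture is different. Let $\Delta:=\Delta_1$, and let $\PP$ be the set of $p>1$ for which the Lane--Emden equation
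\begin{equation}\label{eqLE}
-\Delta U=U^p\quad\text{in }\Z^d
\end{equation}
has a positive solution. By recurrence, $\PP=\emptyset$ for $d\le2$. Let $d\ge3$. Hua and Li \cite{HL} proved that $(p_S,\infty)\subset\PP$, and He and Ji \cite[Theorem 1.8]{HJ} proved that $p_S\in\PP$. Gu, Huang and Sun \cite{GHS} excluded $p\le\frac d{d-2}$. Garay and Novoa \cite{GN} then found $\delta_d,\eps_d>0$ such that
\begin{equation}\label{eqP}
[p_S-\eps_d,\infty)\subset\PP\subset\Bigl[\frac d{d-2}+\delta_d,\infty\Bigr),
\end{equation}
and Guan \cite{Gu} gave an explicit $\delta_d$. Thus the Gidas--Spruck theorem fails on $\Z^d$.

For the parabolic equation
\begin{equation}\label{eqH}
u_t=\Delta u+u^p,\qquad x\in\Z^d,
\end{equation}
and its analogues on other graphs, research has centered on the Fujita phenomenon and on criteria for blow-up, see \cite{dTF,GMP,GHHS,LW,PZ}. These results rule out positive entire solutions of \eqref{eqH} for $p\le1+\frac2d$, where there are no positive global solutions at all. We know of no Liouville theorem for \eqref{eqH} in the literature beyond this range. This leads to the following question.
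{\bf\begin{itemize}
\item[$(Q)$] For which $p$ do Theorems \ref{thA} and \ref{thB} hold on $\Z^d$, and for which $p$ do all nonnegative solutions have a singular limit?
\end{itemize}}
We prove that the answer to both parts is: exactly for $p\notin\PP$. We do not determine $\PP$ in the range left open by \eqref{eqP}.

\subsection{The functional setting}

We write $e$ for any of the vectors $\pm e_1,\dots,\pm e_d$, and set
\[
\nabla_ef(x):=f(x+e)-f(x),\qquad \Gamma(f):=\frac12\sum_e(\nabla_ef)^2,\qquad \norm{\nabla f}_2^2:=\sum_{x}\Gamma(f)(x).
\]
The norm of $\ell^q(\Z^d)$ is $\norm{\cdot}_q$. We equip $\Z^d\times\R$ with the product of counting and Lebesgue measure, and with the distance
\[
\varrho\bigl((x,t),(y,s)\bigr):=\max\{|x-y|_\infty,|t-s|^{1/2}\}.
\]
The closed ball of radius $R$ centered at $z$ is $Q_R(z)$, and $Q_R:=Q_R(0,0)$.

To include the stationary NLS equation, we also consider, for $\omega\ge0$,
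\begin{equation}\label{eqeps}
v_t=\Delta_\eps v-\omega v+v^p,\qquad y\in\eps\Z^d .
\end{equation}
A \emph{solution in a set} is a \emph{nonnegative} function that is defined at the points of the set and at their lattice neighbors, is $C^1$ in time, and satisfies the equation in the set. No condition at infinity is imposed. If $u$ solves \eqref{eqeps} with edge length $1$ and parameter $\omega$, then
\begin{equation}\label{eqscale}
v(y,s):=\eps^{-2\beta}u(y/\eps,s/\eps^2)
\end{equation}
solves it with edge length $\eps$ and parameter $\omega/\eps^2$.

A solution of \eqref{eqH} in $\Z^d\times I$ is called \emph{entire}, \emph{ancient} or \emph{global} if $I$ is $\R$, $(-\infty,0)$ or $(0,\infty)$, respectively. It \emph{accumulates at a steady state} if there are $(x_n,t_n)$ and a positive solution $U$ of \eqref{eqLE} such that
\[
u(x_n+x,t_n+t)\to U(x)\quad\text{locally uniformly in }(x,t).
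\]
We add ``as $t\to\pm\infty$'' if $t_n\to\pm\infty$. Finally, functions $v_n$ on $\eps_n\Z^d\times\R$ \emph{converge} to $v$ in an open set $D\subset\R^{d+1}$ if $v_n-v\to0$ uniformly on the lattice points of every compact subset of $D$.

\subsection{Main results}

\subsubsection{Liouville theorems and singular limits}

Our first result answers question $(Q)$.

\begin{theorem}\label{th1}
Let $d\ge1$ and $p>1$. The following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $p\notin\PP$.
\item Every entire solution of \eqref{eqH} is zero.
\item Every ancient solution of \eqref{eqH} is zero or equals $\kappa(T-t)^{-\beta}$ for some $T\ge0$.
\item There is $C=C(d,p)$ such that $\norm{u(t)}_\infty\le Ct^{-\beta}$ for every global solution of \eqref{eqH} and every $t>0$.
\item There is $C=C(d,p)$ such that, for all $\eps,R>0$ and $\omega\ge0$, every solution of \eqref{eqeps} in $\{|y|_\infty\le R,\ |t|\le R^2\}$ satisfies
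\[
v(0,0)\le C(R^{-2}+\omega)^\beta .
\]
\item Let $D\subset\R^{d+1}$ be open, $\omega\ge0$ and $\eps_n\to0$. Every sequence of solutions of \eqref{eqeps} in $D\cap(\eps_n\Z^d\times\R)$, with $\eps=\eps_n$, has a subsequence that converges in $D$ to a classical solution of $v_t=\Delta v-\omega v+v^p$.
\end{enumerate}
\end{theorem}

Statement (v) contains the blow-up rate $(T-t)^{-\beta}$ with a constant independent of the edge length. Statement (vi) applies in particular to all positive solutions of the stationary NLS equation, and not only to ground states. Together with \eqref{eqP}, Theorem \ref{th1} gives explicit ranges.

\begin{corollary}
Statements {\rm(ii)--(vi)} hold for all $p>1$ if $d\le2$, and for $1<p<\frac d{d-2}+\delta_d$ if $d\ge3$. All of them fail if $d\ge3$ and $p\ge p_S-\eps_d$.
\end{corollary}

Theorem \ref{th1} follows from a description of individual solutions. This description is valid for all subcritical $p$, whether or not steady states exist.

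\begin{theorem}\label{th2}
Let $d\ge1$ and $1<p<p_S$, and let $u$ solve \eqref{eqH}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $u$ is entire, then either $u\equiv0$ or $u$ accumulates at a steady state.
\item If $u$ is ancient, then either $u$ does not depend on $x$ or $u$ accumulates at a steady state as $t\to-\infty$.
\item If $u$ is global, then either $\sup_{t>0}t^\beta\norm{u(t)}_\infty<\infty$ or $u$ accumulates at a steady state as $t\to+\infty$.
\end{enumerate}
\end{theorem}

The proof of (i) separates two scales. Where $u$ is small, a singular limit and Theorem \ref{thA} bound it by a power of the distance to the set where it is not small. If $u$ accumulates at no steady state, each piece of the latter set dissipates a fixed amount of energy, and a local energy inequality gives a contradiction. Controlling superlevel sets by the dissipation, and then iterating, is the method of Guo, Ouyang and Xie \cite{GOX} for the fully fractional heat equation; see also \cite{RCD}. We use it at the lattice scale only.

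Part (ii) needs a different idea. The singular limit and Theorem \ref{thB} show only that $u$ is \emph{asymptotically} constant in space as $t\to-\infty$. This is not enough, because second spatial derivatives are a neutral mode of the linearization at $\kappa|t|^{-\beta}$. In \cite{MZ}, this mode is handled by a spectral analysis in similarity variables. We use instead two comparison arguments that are exact on the lattice. The first, based on the auxiliary function of Friedman and McLeod \cite{FM}, gives $u_t\ge u^p$. This turns \eqref{eqH} into an equation of KPP type with a concave nonlinearity, and the second argument compares its solution with multiples of its translates.

\subsubsection{Threshold solutions}

Let $p>1+\frac2d$, and let $\phi\ge0$ be a nonzero function with finite support. Let $\lambda^*$ be the supremum of all $\lambda$ for which the solution of \eqref{eqH} with initial datum $\lambda\phi$ is global. We show in Section \ref{sec5} that $0<\lambda^*<\infty$, and that the solution $u^*$ with datum $\lambda^*\phi$ is global.

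In $\R^d$, subcritical threshold solutions were described by Kawanago \cite{Ka} in terms of the following profile. Its existence is due to \cite{HW}, its radial symmetry to \cite{NS}, and its uniqueness to \cite{Ya,DH}.

\begin{known}\label{thC}
If $1+\frac2d<p<p_S$, there is exactly one positive solution $\Phi$ of
\[
\Delta\Phi+\tfrac12\xi\cdot\nabla\Phi+\beta\Phi+\Phi^p=0\quad\text{in }\R^d,\qquad |\xi|^{2\beta}\Phi(\xi)\to0\ \text{ as }|\xi|\to\infty .
\]
\end{known}

For $d\geq3$, let $2^*=p_S+1$ and let $S_{\R^d}$ be the best constant in $S\norm{f}_{L^{2^*}}^2\le\norm{\nabla f}_{L^2}^2$.

\begin{theorem}\label{th3}
Let $d\ge1$ and $p>1+\frac2d$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $p\notin\PP$, then
\begin{equation}\label{eqss}
\sup_{x\in\Z^d}\bigl|t^\beta u^*(x,t)-\Phi(x/\sqrt t)\bigr|\to0\quad\text{as }t\to+\infty .
\end{equation}
\item If $p<p_S$, then either \eqref{eqss} holds or $u^*$ accumulates at a steady state as $t\to+\infty$. Moreover, let $0\le\psi\in C_c^1(\R^d)$ with $\psi(0)>0$. Then \eqref{eqss} holds for $\phi=\psi(\eps\,\cdot)$ and all small $\eps>0$.
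\item Let $d\ge3$. If $p>p_S$, or if $p=p_S$ and $\norm{\nabla\phi}_2^2<S_{\R^d}\norm{\phi}_{2^*}^2$, then $u^*$ accumulates at a steady state as $t\to+\infty$.
\end{enumerate}
\end{theorem}

By the strict inequality in \cite[Lemma 6.2]{HJ}, data as in the critical case of (iii) exist for every $d\ge3$. For $d\ge4$ one can take $\phi=\delta_0$.

\subsection{Organization of the paper}

Section \ref{sec2} contains the estimates that connect the lattice and Euclidean equations. Entire solutions are treated in Section \ref{sec3}. In Section \ref{sec4}, we study ancient solutions and complete the proofs of Theorems \ref{th1} and \ref{th2}. Theorem \ref{th3} is proved in Section \ref{sec5}, and Section \ref{sec6} lists open problems.

The letters $C$ and $c$ denote positive constants that may change from line to line. From Section \ref{sec3} on, they may depend on the solution under consideration.

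\section{Connections between lattice graphs and Euclidean spaces}\label{sec2}

Let $P_t:=\exp(t\Delta)$ on $\ell^\infty(\Z^d)$. Let $N_e$ be $2d$ independent Poisson variables of mean $t$, and let $X_t:=\sum_eN_e\,e$. Then $P_tg(x)=\mathbb E\,g(x+X_t)$. Since $\mathbb E\,G(N_e+1)=\mathbb E[N_eG(N_e)]/t$ for bounded $G$, we have
\[
P_tg(x+e)=\mathbb E\Bigl[\frac{N_e}t\,g(x+X_t)\Bigr].
\]
Recall that $\mathbb E(N_e-t)^2=t$ and $\mathbb E(N_e-t)^4=3t^2+t$. Using $\Delta=-\sum_i\nabla_{-e_i}\nabla_{e_i}$, we obtain
\begin{equation}\label{eqgrad}
\norm{\nabla_eP_tg}_\infty\le t^{-1/2}\norm g_\infty,\qquad \norm{\Delta P_tg}_\infty\le2d\,t^{-1}\norm g_\infty .
\end{equation}
Using $(a-\theta)_+\le a^4/\theta^3$ with $a=N_e/t-1$, we also obtain
\begin{equation}\label{eqshift}
P_tg(x+e)\le(1+\theta)P_tg(x)+4\theta^{-3}t^{-2}\qquad\text{for }0\le g\le1,\ t\ge1,\ \theta>0 .
\end{equation}

We will use the maximum principle in the following form.

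\begin{lemma}\label{lemmax}
Let $W:\Z^d\times[s,t]\to\R$ be $C^1$ in time with $W_+$ bounded, and let $b\ge0$ be continuous on $[s,t]$. If $W_t-\Delta W\le bW$ wherever $W>0$, then
\[
\norm{W_+(t)}_\infty\le\exp\Bigl(\int_s^tb\Bigr)\norm{W_+(s)}_\infty .
\]
\end{lemma}
\begin{proof}
For each $x$ and almost every time, $\partial_tW_++2dW_+\le(2d+b)\norm{W_+}_\infty$. Integrate this, and apply Gronwall's lemma to $\tau\mapsto\exp(2d\tau)\norm{W_+(\tau)}_\infty$.
\end{proof}

The next bound has no Euclidean counterpart.

\begin{lemma}\label{lemode}
If $u$ solves \eqref{eqeps} with $\eps=1$ in $\{x\}\times[t,t+\tau]$, then
\[
u(x,t)^{p-1}\le\max\{4d+2\omega,\ 2\beta/\tau\}.
\]
\end{lemma}
\begin{proof}
We have $u_t\ge u^p-(2d+\omega)u$. If $u(x,t)^{p-1}>4d+2\omega$, then $u_t\ge u^p/2$ on $[t,t+\tau]$. Hence $0<u(x,t+\tau)^{1-p}\le u(x,t)^{1-p}-\tau/(2\beta)$.
\end{proof}

In particular, entire and global solutions of \eqref{eqH} are bounded by $A:=(4d)^\beta$. Every solution in $\Z^d\times I$, with $I$ open, is locally bounded in $\ell^\infty$. It is therefore a $C^1$ curve in $\ell^\infty$ and satisfies Duhamel's formula. Note also that a nonnegative solution of \eqref{eqLE} which vanishes at one vertex vanishes at its neighbors, and so vanishes identically.

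Fix a smooth $\zeta:\R^{d+1}\to[0,1]$ that equals $1$ on $[-1,1]^{d+1}$ and is supported in $(-\frac32,\frac32)^{d+1}$. Set $\zeta_R(x,t):=\zeta(x/R,t/R^2)$.

\begin{lemma}\label{lemholder}
Let $R\ge4$ and $w_t-\Delta w=f$ in $Q_{2R}$, and let $M:=\sup_{Q_{2R}}(|w|+R^2|f|)$. Then
\[
|w(z)-w(z')|\le CM\bigl(\varrho(z,z')/R\bigr)^{1/2}\qquad\text{for }z,z'\in Q_R .
\]
\end{lemma}
\begin{proof}
Put $g_i(x):=(w(x)+w(x+e_i))\nabla_{e_i}\zeta_R(x)$. A direct computation gives
\[
(\partial_t-\Delta)(\zeta_Rw)=H:=\zeta_Rf+w(\partial_t+\Delta)\zeta_R+\sum_i\nabla_{-e_i}g_i .
\]
Hence $(\zeta_Rw)(t)=\int_{-4R^2}^tP_{t-s}H(s)\,ds$. The first two terms of $H$ are $O(M/R^2)$, and $g_i=O(M/R)$. By \eqref{eqgrad},
\[
\norm{P_\tau H(s)}_\infty\le CMR^{-1}\tau^{-1/2}\qquad\text{for }0<\tau\le5R^2 .
\]
Let $h:=\varrho(z,z')$, and write $P_\tau=P_{\tau/2}P_{\tau/2}$. By \eqref{eqgrad} again, translating by a vector of size at most $h$, or increasing $\tau$ by at most $h^2$, changes $P_\tau H(s)$ by at most
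\[
CMR^{-1}\tau^{-1/2}\min\{1,h\tau^{-1/2}\}\le CMR^{-1}h^{1/2}\tau^{-3/4}.
\]
The integral of this over $(0,5R^2)$ is at most $CM(h/R)^{1/2}$. The remaining time interval, of length at most $h^2$, contributes at most $CMh/R$.
\end{proof}

\begin{lemma}\label{lemlimit}
Let $D\subset\R^{d+1}$ be open, $\eps_n\to0$ and $\omega_n\to\omega$. Suppose that on each compact subset of $D$, for large $n$, the functions $v_n$ solve \eqref{eqeps} with parameters $\eps_n,\omega_n$ and are uniformly bounded. Then a subsequence converges in $D$ to a classical solution $v$ of $v_t=\Delta v-\omega v+v^p$. If the $\partial_tv_n$ are also locally uniformly bounded, they converge to $v_t$ along the same subsequence.
\end{lemma}
\begin{proof}
After rescaling, Lemma \ref{lemholder} shows that the multilinear interpolations of the $v_n$ are locally equicontinuous. A subsequence therefore converges to a H\"older continuous function $v$. Summation by parts against test functions shows that $v$ is a distributional solution, hence a classical one. For the last claim, apply Lemma \ref{lemholder} to $w=\partial_tv_n$, which solves $w_t-\Delta_{\eps_n}w=(pv_n^{p-1}-\omega_n)w$.
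\end{proof}

On a fixed lattice, compactness is simpler. Local bounds on solutions give local bounds on their time derivatives. So a subsequence converges locally uniformly, together with its time derivative.

The next lemma uses the doubling argument of \cite{PQS}. It shows that the universal bound can fail only at the lattice scale.

\begin{lemma}\label{lemdouble}
Let $p<p_S$. Let $u_n$ solve \eqref{eqeps} in $Q_{R_n}(z_n)$ with $\eps=1$ and $\omega=\omega_n$, and suppose that
\[
u_n(z_n)^{p-1}\big/(R_n^{-2}+\omega_n)\to\infty .
\]
Then, along a subsequence, there are $z_n'$ and $r_n\to\infty$ with $Q_{r_n}(z_n')\subset Q_{R_n}(z_n)$ such that $u_n(z_n'+\cdot)$ converges locally uniformly to a nonzero entire solution of \eqref{eqH}.
\end{lemma}
\begin{proof}
Let $M_n:=u_n^{(p-1)/2}$, and let $z_n'$ maximize $M_n(z)(R_n-\varrho(z,z_n))$ over $Q_{R_n}(z_n)$. Put $\eps_n:=M_n(z_n')$ and $2r_n:=R_n-\varrho(z_n',z_n)$. Then $2\eps_nr_n\ge M_n(z_n)R_n$ and $\eps_n\ge M_n(z_n)$. Consequently,
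\[
\eps_nr_n\to\infty,\qquad \omega_n/\eps_n^2\to0,\qquad M_n\le2\eps_n\ \text{ in }Q_{r_n}(z_n').
\]
Lemma \ref{lemode} gives $\eps_n^2\le\max\{4d+2\omega_n,2\beta r_n^{-2}\}$, so $\{\eps_n\}$ is bounded. Thus $r_n\to\infty$ and $\omega_n\to0$.

Suppose that $\eps_n\to0$ along a subsequence. Rescale $u_n(z_n'+\cdot)$ by \eqref{eqscale} with $\eps=\eps_n$. Lemma \ref{lemlimit} gives a bounded solution $v$ of \eqref{eqRd} on $\R^d\times\R$ with $v(0,0)=1$, contrary to Theorem \ref{thA}. Hence $\inf_n\eps_n>0$, and compactness on the fixed lattice completes the proof.
\end{proof}

\begin{corollary}\label{corsmall}
Let $p<p_S$. There are $\delta,C>0$, depending only on $d$ and $p$, with the following property. If $u$ solves \eqref{eqH} in $Q_R(z)$ and $u\le\delta$ there, then $u(z)\le CR^{-2\beta}$.
\end{corollary}
\begin{proof}
Otherwise, Lemma \ref{lemdouble} applies to a sequence with $\sup u_n\to0$, which has no nonzero limit.
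\end{proof}

\section{Proof of Theorem \ref{th2}(i)}\label{sec3}

Let $p<p_S$, and let $u\not\equiv0$ be an entire solution. We suppose that $u$ does not accumulate at a steady state and derive a contradiction. Recall that $u\le A$, so that $u_t$ is bounded too. Since $p<p_S$, the number $m:=2\beta(p+1)$ is larger than $d$. Set
\[
\sigma:=\min\{1,m-d\}>0,\qquad D(R):=\iint_{Q_R}u_t^2,\qquad I(R):=\iint_{Q_R}\bigl(\Gamma(u)+u^{p+1}\bigr).
\]

\emph{Step 1. Large values dissipate energy.}
Let $\mathcal B:=\{u\ge\delta\}$, with $\delta$ from Corollary \ref{corsmall}. That corollary, with $R\to\infty$, shows that $\mathcal B\ne\emptyset$. We claim that there are $L\ge4$ and $\eta>0$ such that
\begin{equation}\label{eqdiss}
\iint_{Q_L(z)}u_t^2\ge\eta\qquad\text{for all }z\in\mathcal B .
\end{equation}
If not, there are $z_n\in\mathcal B$ with $\iint_{Q_n(z_n)}u_t^2\to0$. A subsequence of $u(z_n+\cdot)$ then converges to a time-independent solution $U$ with $U(0)\ge\delta$. This is excluded by our assumption.

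Let $\mathcal Z$ be a maximal subset of $\mathcal B$ whose points have mutual distances larger than $2L$, and let $N(R):=\#(\mathcal Z\cap Q_R)$. The balls $Q_L(a)$, $a\in\mathcal Z$, are disjoint. By \eqref{eqdiss},
\begin{equation}\label{eqcount}
\eta N(R)\le D(2R)\qquad\text{for }R\ge L .
\end{equation}

\emph{Step 2. The dissipation controls the local energy.}
Every point of $\mathcal B$ is within distance $2L$ of $\mathcal Z$. Corollary \ref{corsmall} and the bound $u\le A$ therefore give
\[
u(z)^{p+1}\le C\bigl(1+\varrho(z,\mathcal Z)\bigr)^{-m}\le C\bigl(1+\varrho(z,\mathcal Z)\bigr)^{-d-\sigma}.
\]
Let $R\ge L$. The points $z\in Q_R$ with $\varrho(z,\mathcal Z)\ge R$ contribute at most $CR^{2-\sigma}$ to $\iint_{Q_R}u^{p+1}$. For every other $z\in Q_R$, a nearest point of $\mathcal Z$ lies in $Q_{2R}$. Since $|Q_r|\le Cr^{d+2}$ for $r\ge1$, a dyadic decomposition gives
\[
\iint_{Q_R(a)}(1+\varrho(\cdot,a))^{-d-\sigma}\le CR^{2-\sigma}.
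\]
Hence
\begin{equation}\label{eqpot}
\iint_{Q_R}u^{p+1}\le CR^{2-\sigma}\bigl(1+N(2R)\bigr).
\end{equation}
Next, we test the identity $\frac12(\partial_t-\Delta)u^2=u^{p+1}-\Gamma(u)$ with $\zeta_R$. Since $R^{-2}u^2\le u^{p+1}+R^{-m}$, we get
\[
\iint_{Q_R}\Gamma(u)\le C\iint_{Q_{2R}}u^{p+1}+CR^{d+2-m}.
\]
Combining this with \eqref{eqpot} and \eqref{eqcount}, we obtain
\begin{equation}\label{eqI}
I(R)\le CR^{2-\sigma}\bigl(1+D(8R)\bigr).
\end{equation}

\emph{Step 3. The local energy controls the dissipation.}
The energy density $\mathfrak e:=\frac12\Gamma(u)-\frac1{p+1}u^{p+1}$ satisfies
\[
\partial_t\mathfrak e(x)+u_t(x)^2=\frac12\sum_{y\sim x}\bigl(u(y)-u(x)\bigr)\bigl(u_t(y)+u_t(x)\bigr).
\]
The summand on the right is antisymmetric in $x$ and $y$. After testing with $\zeta_R$, we can thus replace $\zeta_R(x)$ on the right by $\frac12(\zeta_R(x)-\zeta_R(y))=O(1/R)$. By the Cauchy--Schwarz inequality and \eqref{eqI},
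\begin{equation}\label{eqiter}
D(R)\le CR^{-2}I(2R)+CR^{-1}I(2R)^{1/2}D(2R)^{1/2}\le CR^{-\sigma/2}\bigl(1+D(16R)\bigr).
\end{equation}
Since $u_t$ is bounded, $D(R)\le CR^{d+2}$. Each application of \eqref{eqiter} lowers a nonnegative growth exponent of $D$ by $\sigma/2$. After finitely many steps we find $D(R)\le CR^{-\sigma/2}$. As $D$ is nondecreasing, $D\equiv0$. This contradicts \eqref{eqdiss} and proves Theorem \ref{th2}(i). \qed

\section{Proofs of Theorems \ref{th1} and \ref{th2}(ii)--(iii)}\label{sec4}

The following result is the lattice form of Theorem \ref{thB}. It holds for every subcritical $p$, including $p\in\PP$.

\begin{proposition}\label{propanc}
Let $p<p_S$, and let $u$ be an ancient solution of \eqref{eqH} with $u\le K|t|^{-\beta}$ for some $K$. Then $u$ does not depend on $x$.
\end{proposition}

We first establish an exact differential inequality.

\begin{lemma}\label{lemFM}
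Under the assumptions of Proposition \ref{propanc}, $u_t\ge u^p$. Consequently, $u\le\kappa|t|^{-\beta}$.
\end{lemma}
\begin{proof}
Duhamel's formula on $[2t,t]$ and \eqref{eqgrad} give $\norm{\nabla_eu(t)}_\infty\le C|t|^{-\beta-1/2}$, and thus $\norm{\nabla_e(u^p)(t)}_\infty\le C|t|^{-\beta-3/2}$. The same argument, applied to $\nabla_eu$, bounds the second differences of $u$ by $C|t|^{-\beta-1}$. Therefore
\begin{equation}\label{equt}
\norm{u_t(t)}_\infty\le C|t|^{-\beta-1}.
\end{equation}

Fix $\gamma\in(0,1)$ and let $Z:=\gamma u^p-u_t$. We claim that there is $T>0$ such that
\begin{equation}\label{eqclaim}
t\le-T\ \text{ and }\ Z(x,t)>0\quad\Longrightarrow\quad pu(x,t)^{p-1}\le\frac1{|t|}.
\end{equation}
Otherwise, there are $(x_n,t_n)$ with $t_n\to-\infty$ at which $Z>0$ and $pu^{p-1}>1/|t_n|$. Define
\[
v_n(y,s):=|t_n|^\beta u\bigl(x_n+|t_n|^{1/2}y,|t_n|s\bigr).
\]
By \eqref{equt} and Lemma \ref{lemlimit}, along a subsequence $v_n\to v$ and $\partial_sv_n\to v_s$ in $\R^d\times(-\infty,0)$. The limit solves \eqref{eqRd} and satisfies $v\le K|s|^{-\beta}$. At $(0,-1)$ we have $v>0$ and $v_s\le\gamma v^p$. But Theorem \ref{thB} gives $v_s=v^p$. This proves \eqref{eqclaim}.

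By convexity, $\Delta(u^p)\ge pu^{p-1}\Delta u$. Since $(\partial_t-\Delta)u_t=pu^{p-1}u_t$, it follows that
\begin{equation}\label{eqZ}
Z_t-\Delta Z\le pu^{p-1}Z .
\end{equation}
By \eqref{eqclaim}, Lemma \ref{lemmax} applies on $[s,-T]$ with $b(t)=1/|t|$. Using \eqref{equt}, we get
\[
\norm{Z_+(-T)}_\infty\le\frac{|s|}T\norm{Z_+(s)}_\infty\le\frac CT|s|^{-\beta}\to0\quad\text{as }s\to-\infty .
\]
Then \eqref{eqZ} and Lemma \ref{lemmax}, with $b(t)=pK^{p-1}/|t|$, give $Z\le0$ on $[-T,0)$. Since $T$ can be taken arbitrarily large, $Z\le0$ for all $t<0$. Letting $\gamma\to1$ gives $u_t\ge u^p$.

Finally, if $u(x,t)>0$, integration over $(t,0)$ gives $u(x,t)^{1-p}\ge(p-1)|t|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propanc}]
For $t<-1$, put $\tau=\tau(t):=|t|-1$. We compare $u$ with the solution $\kappa\tau^{-\beta}$, which blows up at time $-1$. Let
\[
w:=1-\frac u{\kappa\tau^{-\beta}} .
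\]
By Lemma \ref{lemFM},
\begin{equation}\label{eqwlow}
1\ge w\ge1-\Bigl(\frac\tau{1+\tau}\Bigr)^\beta>0,\qquad\text{and so }\ w\ge\frac c\tau\ \text{ for }\tau\ge1 .
\end{equation}
Moreover,
\[
w_t-\Delta w=\frac\beta\tau F(w),\qquad F(w):=(1-w)-(1-w)^p .
\]
On $[0,1]$, the function $F$ is nonnegative and concave, with $F(0)=0$ and $F'\le p-1$. Hence
\[
(\partial_t-\Delta)w\ge0,\qquad(\partial_t-\Delta)(\tau w)\le0 .
\]

Fix $\theta\in(0,1)$ and let $s:=t-\theta\tau$, so that $\tau(s)=(1+\theta)\tau$. The last two inequalities give
\[
P_{\theta\tau}w(s)\le w(t)\le(1+\theta)P_{\theta\tau}w(s).
\]
We apply \eqref{eqshift} with $g=w(s)$, and then \eqref{eqwlow}. For all $x$ and $e$, and all $\tau$ larger than some $\tau_\theta$, we find
\begin{equation}\label{eqratio}
w(x+e,t)\le(1+\theta)^2w(x,t)+8\theta^{-5}\tau^{-2}\le\lambda\,w(x,t),\qquad\lambda:=(1+\theta)^3 .
\end{equation}

We now propagate \eqref{eqratio} forward in time. Let $\tilde w:=w(\cdot+e)$ and $W:=\tilde w-\lambda w$. Concavity gives $F(\tilde w)\le\lambda F(\tilde w/\lambda)$. At points where $W>0$ we have $\tilde w/\lambda>w$, and therefore
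\[
W_t-\Delta W\le\frac{\beta\lambda}\tau\bigl(F(\tilde w/\lambda)-F(w)\bigr)\le\frac W\tau .
\]
By Lemma \ref{lemmax}, $W\le0$ for all $t<-1$. Letting $\theta\to0$, we obtain $w(x+e,t)\le w(x,t)$ for all $x$ and all $2d$ directions $e$. Thus $u(\cdot,t)$ is constant for $t<-1$. By uniqueness in $\ell^\infty$, it is constant for all $t<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)--(iii)]
Let $u$ be ancient or global. If $|t|^\beta\norm{u(t)}_\infty$ is bounded, the first alternative holds. In the ancient case this follows from Proposition \ref{propanc}.

Otherwise, choose $z_n=(x_n,t_n)$ with $|t_n|^\beta u(z_n)\to\infty$. By Lemma \ref{lemode}, $|t_n|\to\infty$. Apply Lemma \ref{lemdouble} with $R_n^2=|t_n|/2$. We obtain translates of $u$, by times of modulus at least $|t_n|/2$, that converge to a nonzero entire solution $\bar u$. By part (i), some translates of $\bar u$ converge to a positive solution of \eqref{eqLE}. A diagonal argument gives the second alternative.
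\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Assume (i). Then $p<p_S$ by \eqref{eqP}, and no solution accumulates at a steady state. Hence Theorem \ref{th2} gives (ii) and (iii). By \eqref{eqscale}, it is enough to prove (v) for $\eps=1$. If it failed, Lemma \ref{lemdouble} would produce a nonzero entire solution, contrary to (ii). Statement (iv) follows from (v) with $R^2=t/2$. Statement (vi) follows from (v) and Lemma \ref{lemlimit}.

Conversely, let $U$ be a positive solution of \eqref{eqLE}. Viewed as a solution of \eqref{eqH}, it violates (ii), (iii), (iv) and (v). The functions $\eps_n^{-2\beta}U(\cdot/\eps_n)$ are unbounded at the origin, so they violate (vi) with $\omega=0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec5}

Equation \eqref{eqH} is an ordinary differential equation in $\ell^1$. Its solutions depend continuously on the data, and they exist as long as they are bounded in $\ell^\infty$. We use Weissler's criterion \cite{We}: the solution with datum $g\geq0$ is global if
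\begin{equation}\label{eqW}
\int_0^\infty\norm{P_sg}_\infty^{p-1}ds<\beta .
\end{equation}
Indeed, $h(t)P_tg$ is then a global supersolution, where $h'=h^p\norm{P_tg}_\infty^{p-1}$ and $h(0)=1$.

Recall that $\norm{P_sg}_\infty\le\min\{\norm g_\infty,Cs^{-d/2}\norm g_1\}$, and note that $a:=d(p-1)/2>1$. So \eqref{eqW} gives $\lambda^*>0$. Global solutions are bounded by $A$, so $\lambda^*<\infty$. The solution $u^*$ is the increasing limit of global solutions, hence it is global and $u^*\le A$.

\begin{lemma}\label{lemss}
If $p<p_S$ and $\sup_{t>0}t^\beta\norm{u^*(t)}_\infty<\infty$, then \eqref{eqss} holds.
\end{lemma}
\begin{proof}
\emph{Step 1. Spatial decay.}
Put $s:=1+t$, so that $(u^*)^{p-1}\le K/s$ for some $K$. Let $B:=Ms^{-\beta}\exp(-x\cdot e/\sqrt s)$. Since $2(\cosh r-1)\le2r^2$ for $0\le r\le1$,
\[
B_t-\Delta B\ge\frac Bs\Bigl(\frac{x\cdot e}{2\sqrt s}-\beta-2\Bigr)\ge\frac KsB\qquad\text{if }x\cdot e\ge2(K+\beta+2)\sqrt s .
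\]
For $M$ large, $u^*\le B$ at all other points and at $t=0$. Applying Lemma \ref{lemmax} to $u^*-B$ for each $e$, we obtain
\begin{equation}\label{eqtail}
u^*(x,t)\le M(1+t)^{-\beta}\exp\bigl(-|x|_\infty/\sqrt{1+t}\bigr).
\end{equation}

\emph{Step 2. A lower bound.}
Let $t\ge1$ and $\theta:=t^\beta\norm{u^*(t)}_\infty$. By \eqref{eqtail}, $\norm{u^*(t)}_1\le Ct^{d/2-\beta}$. Substituting $s=tr$, we find
\[
\int_0^\infty\norm{P_su^*(t)}_\infty^{p-1}ds\le\int_0^\infty\min\{\theta^{p-1},Cr^{-a}\}\,dr .
\]
The right side tends to $0$ as $\theta\to0$. Condition \eqref{eqW} is open in $\ell^1$. If it held for $u^*(t)$, some $\lambda>\lambda^*$ would give a global solution. Hence
\begin{equation}\label{eqlow}
t^\beta\norm{u^*(t)}_\infty\ge c\qquad\text{for }t\ge1 .
\end{equation}

\emph{Step 3. The singular limit.}
Let $t_n\to\infty$. By Lemma \ref{lemlimit}, a subsequence of $t_n^\beta u^*(\sqrt{t_n}\,y,t_ns)$ converges to a solution $v$ of \eqref{eqRd} in $\R^d\times(0,\infty)$. The function $W(\xi,r):=s^\beta v(\sqrt s\,\xi,s)$, where $s=\exp r$, solves
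\[
W_r=\Delta W+\tfrac12\xi\cdot\nabla W+\beta W+W^p\quad\text{in }\R^d\times\R .
\]
By \eqref{eqtail} and \eqref{eqlow}, we have $W\le M\exp(-|\xi|/\sqrt d)$ and $\sup_\xi W(\xi,r)\ge c$ for all $r$.

Let $K':=\beta+\sup W^{p-1}$. For $R$ large, both functions
\[
B_1:=\exp(-|\xi|^2/5),\qquad B_2:=\exp\bigl(r_0-r-|\xi|/\sqrt d\bigr)
\]
are supersolutions of $\partial_r-\Delta-\frac12\xi\cdot\nabla-K'$ in $\{|\xi|\ge R\}$. The maximum principle gives $W\le CB_1+MB_2$ for $r\ge r_0$, with $C$ independent of $r_0$. Letting $r_0\to-\infty$, we get $W\le CB_1$. Interior Schauder estimates for $v$ then show that $\nabla W$, $D^2W$ and $W_r$ are $O(\exp(-|\xi|^2/6))$, uniformly in $r$.

Therefore the energy
\[
\mathcal E(W):=\int_{\R^d}\Bigl(\frac12|\nabla W|^2-\frac\beta2W^2-\frac{W^{p+1}}{p+1}\Bigr)\exp(|\xi|^2/4)\,d\xi
\]
is bounded in $r$, and its derivative is $-\int W_r^2\exp(|\xi|^2/4)\,d\xi$. It follows that every limit of $W$ along a sequence $r\to\pm\infty$ is a nonzero, nonnegative, rapidly decaying stationary solution. By the strong maximum principle and Theorem \ref{thC}, this limit is $\Phi$. Thus $\mathcal E(W)$ has the same limit at $\pm\infty$, and so $W\equiv\Phi$.

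Since the sequence $\{t_n\}$ was arbitrary, \eqref{eqss} holds on every set $|x|\le R\sqrt t$. The bound \eqref{eqtail} controls the complement.
\end{proof}

For the remaining statements we use the energy
\[
E(f):=\frac12\norm{\nabla f}_2^2-\frac1{p+1}\norm f_{p+1}^{p+1},
\]
which satisfies $\frac d{dt}E(u)=-\norm{u_t}_2^2$. We recall the concavity argument \cite{Le} showing that $E(u^*(t))\ge0$. Let $Y:=\norm{u^*}_2^2$ and $G:=-E(u^*)$. Then $Y'\ge2(p+1)G$ and $G'\ge Y'^2/(4Y)$. If $G>0$ at some time, then from that time on
\[
\frac{G'}G\ge\frac{p+1}2\,\frac{Y'}Y,\qquad\text{and hence}\qquad Y'\ge cY^{(p+1)/2}.
\]
So $Y$ blows up in finite time, which is impossible. Therefore
\begin{equation}\label{eqtot}
\int_0^\infty\norm{u^*_t}_2^2\,dt\le E(\lambda^*\phi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
Part (i) and the first claim of (ii) follow from Theorem \ref{th2}(iii) and Lemma \ref{lemss}.

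We prove the second claim of (ii). Let $\phi=\psi(\eps\,\cdot)$. By Jensen's inequality, $g(s):=P_{t-s}u^*(s)(0)$ satisfies $g'\ge g^p$ on $(0,t)$. Hence $\lambda^*P_t\phi(0)\le\kappa t^{-\beta}$. Choose $r>0$ with $\psi\ge\psi(0)/2$ on $\{|y|\le r\}$, and take $t=r^2/(4d\eps^2)$. Since $\mathbb E|X_t|^2=2dt$, Chebyshev's inequality gives $P_t\phi(0)\ge\psi(0)/4$. Thus $\lambda^*\le C\eps^{2\beta}$. Since $4\beta+2>d$ for $p<p_S$, it follows that, as $\eps\to0$,
\[
\norm{\lambda^*\phi}_\infty\to0,\qquad E(\lambda^*\phi)\le C\eps^{4\beta+2-d}\to0 .
\]

Let $\delta$ be as in Corollary \ref{corsmall}. Suppose that, for some $\eps_n\to0$, the corresponding threshold solutions $u_n^*$ reach the value $\delta$. Let $t_n$ be the first such time, and let $u_n^*(x_n,t_n)=\delta$. Comparison with spatially constant solutions gives $t_n\to\infty$. By \eqref{eqtot}, a subsequence of $u_n^*(x_n+\cdot,t_n+\cdot)$ converges to a time-independent solution $U$ with $U\le\delta=U(0)$. This contradicts Corollary \ref{corsmall}. So $u^*\le\delta$ for small $\eps$. Corollary \ref{corsmall} now gives $u^*\le Ct^{-\beta}$, and Lemma \ref{lemss} applies.

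It remains to prove (iii). By \eqref{eqtot}, we have $\norm{u^*(t)}_2^2\le C(1+t)$, and there are $t_n\to\infty$ with $t_n\norm{u_t^*(t_n)}_2^2\to0$. Let $f_n:=u^*(t_n)$. Then
\[
\norm{f_n}_{p+1}^{p+1}-\norm{\nabla f_n}_2^2=\sum_xf_n(x)\,u_t^*(x,t_n)\to0 .
\]
Since $0\le E(f_n)\le E(\lambda^*\phi)$, both terms on the left tend, along a subsequence, to the same finite limit $\ell$.

If $\norm{f_n}_\infty\not\to0$, translate a maximum point of $f_n$ to the origin. By \eqref{eqtot}, $u^*$ then accumulates at a steady state, and we are done. So suppose that $\norm{f_n}_\infty\to0$. We claim that $\ell=0$.

If $p>p_S$, this follows from the discrete Sobolev inequality $\norm f_{2^*}\le C\norm{\nabla f}_2$ (see, e.g., \cite{HL}), because
\[
\norm{f_n}_{p+1}^{p+1}\le\norm{f_n}_\infty^{p-p_S}\norm{f_n}_{2^*}^{2^*}\to0 .
\]
If $p=p_S$, we use the following fact from the proof of \cite[Lemma 6.1]{HJ}: if $\norm{\nabla f_n}_2$ is bounded and $\norm{f_n}_\infty\to0$, then
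\[
\norm{\nabla f_n}_2^2\ge S_{\R^d}\norm{f_n}_{2^*}^2-o(1).
\]
Thus $\ell=0$ or $\ell\ge S_{\R^d}^{d/2}$. The second case is excluded, since
\[
\frac\ell d=\lim_nE(f_n)\le\max_{\lambda>0}E(\lambda\phi)=\frac1d\Bigl(\frac{\norm{\nabla\phi}_2^2}{\norm\phi_{2^*}^2}\Bigr)^{d/2}<\frac1dS_{\R^d}^{d/2}.
\]
This proves the claim.

Finally, $\norm f_\infty\le\norm f_{p+1}\le C\norm{\nabla f}_2$. So there is $r_0>0$ such that $E(f)\ge\frac14\norm{\nabla f}_2^2$ whenever $\norm{\nabla f}_2\le r_0$. If a solution satisfies $\norm{\nabla u}_2<r_0/2$ at some time, its energy stays below $r_0^2/8$. Then $\norm{\nabla u}_2$ never reaches $r_0$, and the solution is global. Since $\ell=0$, this condition holds for $u^*(t_n)$ with $n$ large. By continuity, it holds at the same time for some $\lambda>\lambda^*$. This contradicts the definition of $\lambda^*$.
\end{proof}

\section{Further remarks and open problems}\label{sec6}

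\subsection{The set $\PP$}
It remains open whether $\PP$ is a half-line for every $d\ge3$, as discussed in \cite{GN}. Our arguments do not compare different exponents. They do give a dynamical form of the problem: to prove that $p\in\PP$, it suffices to find one ancient solution that depends on $x$, or one global solution with $t^\beta\norm{u(t)}_\infty$ unbounded.

\subsection{Threshold solutions}
For $p=p_S$, we do not know whether the condition on $\phi$ in Theorem \ref{th3}(iii) can be removed. This amounts to excluding Aubin--Talenti bubbles at scales that tend to infinity. For $p\in\PP$ with $p<p_S$, we do not know whether the second alternative of Theorem \ref{th3}(ii) always occurs for some finitely supported datum.

\end{document}
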